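\documentclass[leqno,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Scr}{\mathscr{S}}
\newcommand{\Xcr}{\mathscr{X}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}

\title{POSTERIOR LAWS OF NORMALIZED\\ RANDOM MEASURES VIA THINNING%
\thanks{\emph{AMS subject classifications.} Primary 62G05; secondary 60G55,
62F15. \emph{Keywords and phrases.} Bayesian nonparametrics, latent
variable, normalized random measure, Poisson random measure, thinning.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

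\begin{document}
\maketitle

\begin{quote}\small
Bayesian inference with normalized random measures rests on a theorem of
James, Lijoi and Pr\"unster: given the data and one latent variable, the
underlying Poisson random measure splits into a new Poisson random measure
and independent jumps at the observed values. The standard proof combines a
multivariate Palm formula with an exponential change of measure. We give a
proof that needs neither. The sample is compared with a selection of points
made by independent coin tosses. The ratio of the two likelihoods involves
only the selected points, so the theorem is read off from the law of a
thinned Poisson random measure. The argument starts from the Laplace
functional alone and covers the general non-homogeneous, $h$-biased model on
Polish spaces.
\end{quote}

\section{Introduction}

A nonparametric prior is of practical use only if its posterior can be
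described. Ferguson (1973) gave such a description for the Dirichlet process,
which is a gamma process divided by its total mass. Kingman (1975) normalized
other subordinators, and the resulting random weights and partitions were
studied by Perman, Pitman and Yor (1992) and Pitman (2003). Regazzini, Lijoi
and Pr\"unster (2003) proposed normalized processes with independent
increments as priors. The posterior distribution for the whole class was found
by James, Lijoi and Pr\"unster (2005, Theorem 2.1); see also James, Lijoi and
Pr\"unster (2009) and the review by Lijoi, Pr\"unster and Zhang (2026). Their
device is a latent variable $U_n$, which replaces the factor $T^{-n}$ in the
likelihood, $T$ being the total mass, by $\ee^{-uT}$.

Their proof draws on the Poisson partition calculus of James (2005), and has
three ingredients besides Bayes' rule. The first is the Palm formula, or Mecke
equation. The second is its extension, by induction, to several points, which
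detaches the sampled points from the Poisson random measure. The third is a
change of measure, which absorbs $\ee^{-uT}$ into the intensity. For the last
two see James (2005, Propositions 2.2 and 2.1). This combination is the
shortest earlier route known to us. Palm calculus is also the tool indicated
by Favaro and Teh (2013), and the one used for related models by Caron, Teh
and Murphy (2014) and by Beraha, Argiento, Camerlenghi and Guglielmi (2023).

In this note the three ingredients are replaced by one observation. Suppose
that the points have masses $h_1,h_2,\ldots$ with sum $T$, and select each
point independently with probability $1-\ee^{-uh_i}$. A given finite set $B$
is then the selected set with probability
\[
 \prod_{i\in B}(1-\ee^{-uh_i})\prod_{i\notin B}\ee^{-uh_i}
 =\ee^{-uT}\prod_{i\in B}(\ee^{uh_i}-1).
\]
The points outside $B$ enter this expression only through $\ee^{-uT}$, exactly
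as the unsampled points enter the likelihood. Hence the unsampled points have
the same law as the points which the coins reject. These form a Poisson random
measure, independent of the selected points, which are a Poisson number of iid
points. The complete proof, including this last fact, is in the Appendix.

The theorem and the latent variable are due to James, Lijoi and Pr\"unster,
and thinning is classical [Kingman (1993)]. The closest earlier work concerns
count models. Broderick, Wilson and Jordan (2018) use thinning to analyze
completely random measures whose atoms generate independent counts. James, Lee
and Pandey (2025, Section 3.1) describe the posterior of the Poisson Indian
buffet process, at fixed exposure, through the very thinning used here. Zhou,
Favaro and Walker (2017) relate Poisson counts to normalized random measures
by making the sample size random, and James (2019), following Pitman,
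interprets $U_n$ as a waiting time. A general link between thinning and Palm
distributions is also known; see Karr (1985) and Nehring (2014). Our
contribution is the comparison \eqref{ratio} below, which turns thinning into
a direct proof of the theorem for a sample of fixed size.

\subsection{Preliminaries}

Let $\Scr$ and $\Xcr$ be Polish spaces. Let $N=\sum_{i\ge1}\delta_{W_i}$, with
$W_i=(J_i,Z_i)$, be a Poisson random measure on $\Scr\times\Xcr$ with
$\sigma$-finite intensity
\[
 \nu(\dd s,\dd x)=\rho(\dd s|x)\,\eta(\dd x),
\]
where $\eta$ is a finite measure and $\rho$ is a kernel of L\'evy measures.
Conditioning on $N$ will mean conditioning on the sequence $(W_i)$. The law of
$N$ is written $\Pe(\,\cdot\,|\nu)$, and for measurable $g\ge0$
\begin{equation}\label{laplace}
 \E\big[\ee^{-N(g)}\big]=\exp\Big(-\int(1-\ee^{-g})\,\dd\nu\Big),
 \qquad N(g)=\sum_i g(W_i).
\end{equation}
From the theory of random measures we use only \eqref{laplace} and the fact
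that the law of a pair of random measures is determined by their joint Laplace
functional. The latter is the uniqueness theorem for Laplace transforms of
random vectors, applied to the masses of finitely many sets.

Fix a measurable $h:\Scr\to(0,\infty)$ and assume that $T=\sum_i h(J_i)$
satisfies $0<T<\infty$ almost surely. By \eqref{laplace},
$\E[\ee^{-uT}]=\ee^{-\psi(u)}$ with
\[
 \psi(u)=\int(1-\ee^{-uh(s)})\,\nu(\dd s,\dd x),
\]
so that $0<\psi(u)<\infty$ for $u>0$. The normalized random measure (NRM)
determined by $N$ and $h$ is
\[
 P=\sum_{i\ge1}\frac{h(J_i)}{T}\,\delta_{Z_i}.
\]

\section{Posterior Analysis}

A sample $\X=(X_1,\ldots,X_n)$ from $P$ is obtained by $h$-biased sampling of
the points of $N$. That is, given $N$, draw iid indices $I_1,\ldots,I_n$ with
$\Pe(I_r=i\,|\,N)=h(J_i)/T$, and put $X_r=Z_{I_r}$.

Let $L=(L_1,\ldots,L_{n(\p)})$ list the distinct indices drawn, in order of
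appearance. The cells $C_j=\{r:I_r=L_j\}$, of sizes $e_j$, form a partition
$\p$ of $\{1,\ldots,n\}$. Write $(J_{j,n},Y_j)=W_{L_j}$ for the sampled
points, $\Y=(Y_1,\ldots,Y_{n(\p)})$ for their locations, and $N_{n(\p)}$ for
the rest of $N$. Thus
\begin{equation}\label{split}
 N=N_{n(\p)}+\sum_{j=1}^{n(\p)}\delta_{(J_{j,n},Y_j)},\qquad
 T=T_{n(\p)}+\sum_{j=1}^{n(\p)}h(J_{j,n}),
\end{equation}
where $T_{n(\p)}=\int h(s)\,N_{n(\p)}(\dd s,\dd x)$.

\subsection{Posterior Distributions}

Put $U_n=\Gamma_n/T$, where $\Gamma_n$ is gamma distributed with shape $n$ and
scale $1$, independently of $N$ and of the indices. For $u>0$ and integers
$m\ge1$ let
\begin{gather*}
 \nu_u(\dd s,\dd x)=\ee^{-uh(s)}\rho(\dd s|x)\,\eta(\dd x),\\
 \tau_m(u|y)=\int_{\Scr}h(s)^m\ee^{-uh(s)}\rho(\dd s|y),\qquad
 \kappa_m(u)=\int_{\Xcr}\tau_m(u|y)\,\eta(\dd y).
\end{gather*}

\begin{thm}[James, Lijoi and Pr\"unster]\label{main}
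Suppose that $\eta$ is non-atomic. Then, almost surely, $\Y$ lists the
distinct values of $\X$ and $\p$ records its ties. Moreover:
\begin{enumerate}
\item[(i)] Given $U_n=u$ and $\X$, the term $N_{n(\p)}$ in the decomposition
\eqref{split} of $N$ is a Poisson random measure with intensity $\nu_u$.
\item[(ii)] Given $U_n=u$ and $\X$, the variables
$N_{n(\p)},J_{1,n},\ldots,J_{n(\p),n}$ are mutually independent, and
\begin{equation}\label{jump}
 \Pe(J_{j,n}\in\dd s\,|\,U_n=u,\X)
 =\frac{h(s)^{e_j}\ee^{-uh(s)}\rho(\dd s|Y_j)}{\tau_{e_j}(u|Y_j)}.
\end{equation}
\item[(iii)] The variable $U_n=\Gamma_n/[T_{n(\p)}+\sum_jh(J_{j,n})]$ has
conditional densities
\[
 f_{U_n}(u|\X)\propto
 u^{n-1}\ee^{-\psi(u)}\prod_{j=1}^{n(\p)}\tau_{e_j}(u|Y_j),\qquad
 f_{U_n}(u|\p)\propto
 u^{n-1}\ee^{-\psi(u)}\prod_{j=1}^{n(\p)}\kappa_{e_j}(u).
\]
\end{enumerate}
For arbitrary $\eta$, statements {\rm(i)--(iii)} hold with $(\p,\Y)$ in place
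of $\X$.
\end{thm}

All three statements are read off from the following joint law, which is valid
for every $\eta$. We write $\w=(w_1,\ldots,w_k)$ with $w_j=(s_j,y_j)$, and
$W_L=(W_{L_1},\ldots,W_{L_{n(\p)}})$.

\begin{prop}\label{jointprop}
Let $\pi$ be a partition of $\{1,\ldots,n\}$ whose cells, ordered by their
least elements, have sizes $e_1,\ldots,e_k$. Then
\begin{multline}\label{joint}
 \Pe\big(\p=\pi,\ U_n\in\dd u,\ W_L\in\dd\w,\ N_{n(\p)}\in\dd\xi\big)\\
 =\frac{u^{n-1}\ee^{-\psi(u)}}{\Gamma(n)}\,\dd u\;\Pe(\dd\xi|\nu_u)
 \prod_{j=1}^k h(s_j)^{e_j}\,\nu_u(\dd w_j).
\end{multline}
\end{prop}

\begin{rem}
The posterior law of $P$ follows from the theorem, since $P$ is a function of
$N$. Integrating \eqref{joint} also gives the marginal law of $\X$ and the
partition probabilities
\[
 \Pe(\p=\pi)=\frac1{\Gamma(n)}\int_0^\infty
 u^{n-1}\ee^{-\psi(u)}\prod_{j=1}^k\kappa_{e_j}(u)\,\dd u .
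\]
\end{rem}

\begin{rem}
Two details differ from the statement in James, Lijoi and Pr\"unster (2005).
The factor $\ee^{-uh(s)}$ in \eqref{jump} is misprinted there as $\ee^{-us}$.
Also, $\p$ is defined there by the ties of $\X$, and the non-atomicity of
$\eta$ is left implicit. With that definition it cannot be dropped. Indeed,
let $\Xcr$ be a single point, $n=2$, $h(s)=s$ and $\psi(u)=u^\alpha$ with
$0<\alpha<1$. Then $\X$ is constant and has one distinct value, so
\[
 f_{U_2}(u|\X)=u\,\E[T^2\ee^{-uT}]
 =u\,\ee^{-\psi(u)}\big[\kappa_2(u)+\kappa_1(u)^2\big].
\]
This is not proportional to $u\,\ee^{-\psi(u)}\kappa_2(u)$, because
$\kappa_1(u)^2/\kappa_2(u)=\alpha u^\alpha/(1-\alpha)$. The last sentence of
Theorem~\ref{main} gives the form which remains true when $\eta$ has atoms.
\end{rem}

\begin{rem}
The waiting-time interpretation of $U_n$ explains the choice of coins,
although the proof does not use it. If the draws occur at the times of a
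Poisson process of rate $T$, then $U_n$ may be taken to be the time of the
$n$th draw. Given $N$, the index $i$ has been drawn by a fixed time $u$ with
probability $1-\ee^{-uh(J_i)}$, independently of the other indices.
\end{rem}

\section{Appendix}

For a list $l=(l_1,\ldots,l_k)$ of distinct positive integers put
\[
 W_l=(W_{l_1},\ldots,W_{l_k}),\qquad N_l=\sum_{i\notin l}\delta_{W_i}.
\]
In particular $N_L=N_{n(\p)}$.

\subsection{Thinning}

Fix $u>0$ and let $q(s,x)=1-\ee^{-uh(s)}$, so that $(1-q)\nu=\nu_u$ and
$\int q\,\dd\nu=\psi(u)$. Given $N$, select each index $i$ independently with
probability $q(W_i)$. The number $K$ of selected indices is almost surely
finite, since $\sum_iq(W_i)\le uT$. Let $M$ list them in uniformly random
order. We write $\Pe_u$ and $\E_u$ for this experiment. The next lemma is the
classical thinning theorem.

\begin{lem}\label{thin}
For every $k\ge0$,
\[
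 \Pe_u\big(K=k,\ W_M\in\dd\w,\ N_M\in\dd\xi\big)
 =\frac{\ee^{-\psi(u)}}{k!}\;\Pe(\dd\xi|\nu_u)
 \prod_{j=1}^kq(w_j)\,\nu(\dd w_j).
\]
\end{lem}

\begin{proof}
Let $N'=\sum_{i\in M}\delta_{W_i}$ and take measurable $f,g\ge0$. Average over
the coins, and then apply \eqref{laplace} to the non-negative function
$-\log[(1-q)\ee^{-f}+q\ee^{-g}]$. This gives
\begin{align*}
 \E_u\big[\ee^{-N_M(f)-N'(g)}\big]
 &=\E\prod_i\big[(1-q)\ee^{-f}+q\ee^{-g}\big](W_i)\\
 &=\exp\Big(-\int(1-\ee^{-f})\,\dd\nu_u\Big)\,
   \exp\Big(-\int(1-\ee^{-g})\,q\,\dd\nu\Big).
\end{align*}
The last factor equals $\sum_k\ee^{-\psi(u)}(\int\ee^{-g}q\,\dd\nu)^k/k!$,
which is the Laplace functional of a Poisson$(\psi(u))$ number of iid points
with law $q\nu/\psi(u)$. Hence $N'$ is distributed as such a collection, and
$N_M$ is independent of it with law $\Pe(\,\cdot\,|\nu_u)$. Finally, $W_M$
lists the points of $N'$ in uniformly random order, and a uniformly permuted
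iid vector is again iid.
\end{proof}

\subsection{Proof of Proposition \ref{jointprop}}

Let $l$ be a list of $k$ distinct indices. The event $\{\p=\pi,L=l\}$
prescribes each of $I_1,\ldots,I_n$, so given $N$ it has probability
$T^{-n}\prod_jh(J_{l_j})^{e_j}$. Given $N$ and the indices, $U_n$ has density
$T^nu^{n-1}\ee^{-uT}/\Gamma(n)$. Therefore
\[
 \Pe(\p=\pi,\ L=l,\ U_n\in\dd u\,|\,N)
 =\frac{u^{n-1}}{\Gamma(n)}\;\ee^{-uT}\prod_{j=1}^kh(J_{l_j})^{e_j}\,\dd u .
\]
The coins produce the same list with probability
\[
 \Pe_u(M=l\,|\,N)
 =\frac1{k!}\prod_{i\in l}\big(1-\ee^{-uh(J_i)}\big)
   \prod_{i\notin l}\ee^{-uh(J_i)}
 =\frac1{k!}\;\ee^{-uT}\prod_{j=1}^k\big(\ee^{uh(J_{l_j})}-1\big).
\]
In the ratio of these two expressions $\ee^{-uT}$ cancels, and so
\begin{equation}\label{ratio}
 \Pe(\p=\pi,\ L=l,\ U_n\in\dd u\,|\,N)=R_u(W_l)\,\Pe_u(M=l\,|\,N)\,\dd u,
\end{equation}
where
\[
 R_u(\w)=\frac{k!\,u^{n-1}}{\Gamma(n)}
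 \prod_{j=1}^k\frac{h(s_j)^{e_j}}{\ee^{uh(s_j)}-1}.
\]
Multiply \eqref{ratio} by $F(u,W_l,N_l)$, for any measurable $F\ge0$. Sum over
$l$, integrate over $u$ and take expectations. By Tonelli's theorem,
\[
 \E\big[F(U_n,W_L,N_L);\ \p=\pi\big]
 =\int_0^\infty\E_u\big[R_u(W_M)\,F(u,W_M,N_M);\ K=k\big]\,\dd u .
\]
Thus the left side of \eqref{joint} is $R_u(\w)\,\dd u$ times the measure in
Lemma~\ref{thin}. The factors $k!$ cancel and $q/(\ee^{uh}-1)=\ee^{-uh}$,
which leaves the right side of \eqref{joint}. \qed

\subsection{Proof of Theorem \ref{main}}

Integrating $\xi$ and $s_1,\ldots,s_k$ out of \eqref{joint} gives
\begin{equation}\label{marg}
 \Pe(\p=\pi,\ U_n\in\dd u,\ \Y\in\dd\y)
 =\frac{u^{n-1}\ee^{-\psi(u)}}{\Gamma(n)}\,\dd u
 \prod_{j=1}^k\tau_{e_j}(u|y_j)\,\eta(\dd y_j).
\end{equation}
A density is almost surely positive and finite at the point sampled from it,
so $0<\tau_{e_j}(U_n|Y_j)<\infty$ for all $j$, almost surely. Hence
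\eqref{joint} is the marginal law \eqref{marg} multiplied by
\[
 \Pe(\dd\xi|\nu_u)\prod_{j=1}^k
 \frac{h(s_j)^{e_j}\ee^{-uh(s_j)}\rho(\dd s_j|y_j)}{\tau_{e_j}(u|y_j)} .
\]
This product of probability measures is therefore the conditional law of
$(N_{n(\p)},J_{1,n},\ldots,J_{k,n})$ given $(U_n,\p,\Y)=(u,\pi,\y)$. That is
(i) and (ii), with $(\p,\Y)$ in place of $\X$.

Normalizing \eqref{marg} in $u$ gives the first density in (iii), again given
$(\p,\Y)$. Integrating out $\y$ before normalizing gives the second. The
expression for $U_n$ in (iii) is its definition combined with \eqref{split}.

Finally, let $\eta$ be non-atomic. Then $\eta^{\otimes k}$ gives no mass to
$\{y_i=y_j\}$ for $i\ne j$, so by \eqref{marg} the $Y_j$ are almost surely
distinct. Since $X_r=Y_j$ for $r\in C_j$, the vector $\Y$ lists the distinct
values of $\X$ and $\p$ records its ties. Thus $\X$ and $(\p,\Y)$ determine
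each other, and conditioning on one is the same as conditioning on the
other. \qed

\bigskip
\begin{center}\textsc{References}\end{center}
\begingroup\footnotesize
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Beraha, M., Argiento, R., Camerlenghi, F.} and \textsc{Guglielmi, A.}
(2023). Bayesian mixtures models with repulsive and attractive atoms.
arXiv:2302.09034.

\textsc{Broderick, T., Wilson, A.C.} and \textsc{Jordan, M.I.} (2018).
Posteriors, conjugacy, and exponential families for completely random
measures. \emph{Bernoulli} \textbf{24}, 3181--3221.

\textsc{Caron, F., Teh, Y.W.} and \textsc{Murphy, T.B.} (2014). Bayesian
nonparametric Plackett--Luce models for the analysis of preferences for
college degree programmes. \emph{Ann. Appl. Stat.} \textbf{8}, 1145--1181.

\textsc{Favaro, S.} and \textsc{Teh, Y.W.} (2013). MCMC for normalized random
measure mixture models. \emph{Statist. Sci.} \textbf{28}, 335--359.

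\textsc{Ferguson, T.S.} (1973). A Bayesian analysis of some nonparametric
problems. \emph{Ann. Statist.} \textbf{1}, 209--230.

\textsc{James, L.F.} (2005). Bayesian Poisson process partition calculus with
an application to Bayesian L\'evy moving averages. \emph{Ann. Statist.}
\textbf{33}, 1771--1799.

\textsc{James, L.F.} (2019). Stick-breaking Pitman--Yor processes given the
species sampling size. arXiv:1908.07186.

\textsc{James, L.F., Lee, J.} and \textsc{Pandey, A.} (2025). Poisson
hierarchical Indian buffet processes, with indications for microbiome species
sampling models. arXiv:2502.01919.

\textsc{James, L.F., Lijoi, A.} and \textsc{Pr\"unster, I.} (2005). Bayesian
inference via classes of normalized random measures. arXiv:math/0503394.

\textsc{James, L.F., Lijoi, A.} and \textsc{Pr\"unster, I.} (2009). Posterior
analysis for normalized random measures with independent increments.
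\emph{Scand. J. Statist.} \textbf{36}, 76--97.

\textsc{Karr, A.F.} (1985). Inference for thinned point processes, with
application to Cox processes. \emph{J. Multivariate Anal.} \textbf{16},
368--392.

\textsc{Kingman, J.F.C.} (1975). Random discrete distributions. \emph{J. Roy.
Statist. Soc. Ser. B} \textbf{37}, 1--22.

\textsc{Kingman, J.F.C.} (1993). \emph{Poisson Processes.} Oxford University
Press, Oxford.

\textsc{Lijoi, A., Pr\"unster, I.} and \textsc{Zhang, J.} (2026). Ferguson's
Dirichlet process breakthrough: a lasting legacy. arXiv:2606.24519.

\textsc{Nehring, B.} (2014). A characterization of the Poisson process
revisited. arXiv:1407.1700.

\textsc{Perman, M., Pitman, J.} and \textsc{Yor, M.} (1992). Size-biased
sampling of Poisson point processes and excursions. \emph{Probab. Theory
Related Fields} \textbf{92}, 21--39.

\textsc{Pitman, J.} (2003). Poisson--Kingman partitions. In \emph{IMS Lecture
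Notes Monogr. Ser.} \textbf{40}. arXiv:math/0210396.

\textsc{Regazzini, E., Lijoi, A.} and \textsc{Pr\"unster, I.} (2003).
Distributional results for means of normalized random measures with
independent increments. \emph{Ann. Statist.} \textbf{31}, 560--585.

\textsc{Zhou, M., Favaro, S.} and \textsc{Walker, S.G.} (2017). Frequency of
frequencies distributions and size-dependent exchangeable random partitions.
\emph{J. Amer. Statist. Assoc.} \textbf{112}, 1623--1635.

\endgroup
\end{document}
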